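\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pinf}{\mathscr{P}_\infty}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Totally geodesic submanifolds of the Wasserstein space]{Totally geodesic submanifolds of the Wasserstein space over a locally symmetric space of rank one}
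\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite-dimensional families of smooth positive densities that are locally closed under displacement interpolation on a sphere and, more generally, on any closed locally symmetric space of rank one. All the tangent vectors of such a family are pointwise collinear, and the family is flat. The same rigidity holds for totally geodesic families on hyperbolic spaces. Thus none of these spaces carries an analogue of the Gaussian family. On a sphere, the real-analytic families of dimension at least two come from isoparametric hypersurfaces, and on a closed hyperbolic manifold there are none. In contrast, we construct on the Euclidean plane a curved totally geodesic family whose optimal maps are not affine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Brenier \cite{Bre} and McCann \cite{McC01}, the optimal way to move one density onto another for the quadratic cost is a map of the form $\exp(\nabla\phi)$. Stopping the particles on their way gives the displacement interpolation of \cite{McC97}, which is the geodesic of the Wasserstein distance $W_2$. Otto \cite{Ott} showed that these curves are the geodesics of a Riemannian metric on the space $\Pinf$ of smooth positive densities, and its connection and curvature were studied by Lott \cite{Lot} and Gigli \cite{Gig}. A parametric family of densities is then a finite-dimensional submanifold of $\Pinf$ (see \cite{LZ}). It is totally geodesic when it is locally closed under displacement interpolation.

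On such a family, optimal transport reduces to finite-dimensional geometry. The main example is the Gaussian family on $\R^n$, together with its elliptical variants \cite{Gel,Tak}. It is curved, its optimal maps are affine, and it is used for barycenters \cite{AC} and for variational inference \cite{LCBBR}. The other classical examples are flat: they are generated by compatible deformations, such as monotone maps of the line or radial maps \cite{BLL}. Recent work has examined particular candidates, namely location-scale-shape models \cite{FNM} and location-scatter families \cite{Ald}. The difficulties met when a submanifold is not geodesically convex are discussed in \cite{CL}.

The problem treated here is to find all the totally geodesic families when the base space is curved. In particular, does a sphere or a hyperbolic space carry a family that plays the role of the Gaussians? The closest result we know is due to Bertrand and Kloeckner \cite{BK}. They prove that the Wasserstein space over a Hadamard space with the visibility property contains no complete Euclidean plane, although it contains Euclidean cones of every dimension, and they suggest studying its flats through Jacobi fields. Their theorem is about the large-scale geometry and says nothing on local or curved submanifolds. To our knowledge, no classification was available over any manifold of dimension at least two.

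We work on the horizontal lift of the family and conjugate the weighted divergence by the flow. This technique goes back to Ebin and Marsden \cite{EM}, and it is applied to parallel transport on $\Pinf$ by Martin \cite{Mar}. It turns the Jacobi equation of the family into a pointwise identity on the base. Because the family has finite dimension, the unknown coefficients of this identity are determined by finitely many particles. A particle whose speed is rationally independent of theirs contributes new exponentials, whose coefficients must vanish separately. This yields a degenerate elliptic equation with no time variable, which can be integrated along level sets.

The article is organized as follows. Section \ref{s:eucl} deals with the Euclidean plane and shows what can happen without curvature.

\begin{thm}[Informal version of Theorem \ref{t:plane}]
On $\R^2$ there is a three-dimensional family of analytic positive densities that is locally closed under displacement interpolation, has the same distances as the centered Gaussians, and has optimal maps that are not affine.
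\end{thm}

Section \ref{Section 3} sets up the geometry. In Sections \ref{s:col} and \ref{s:class} we prove the main result.

\begin{thm}[Informal version of Theorems \ref{t:col} and \ref{t:class}]
Let $M$ be a locally symmetric space of rank one, closed or simply connected. Near any of its points $\mu$, a finite-dimensional totally geodesic submanifold of $\Pinf(M)$ is flat and equal to
\[
\{\exp(\nabla\phi)_*\mu \,:\, \phi\in F \text{ small}\},
\]
where $F$ is a vector space of functions such that $\nabla\phi\wedge\nabla\psi=0$ and $[\nabla\phi,\nabla\psi]$ is a gradient for all $\phi,\psi\in F$. When $M$ is closed, every such pair $(\mu,F)$ occurs.
\end{thm}

Each particle therefore stays on a single geodesic, whatever the parameter. No symmetry, moment condition or analyticity is assumed. One consequence (Corollary \ref{c:orbit}) is that no totally geodesic family on a sphere contains all the rotations of a non-uniform density. So the von Mises--Fisher and Bingham models cannot be made totally geodesic by adding finitely many parameters. Section \ref{s:an} gives the global form of the answer for analytic families.

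\begin{thm}[Informal version of Theorem \ref{t:an}]
On $S^n$, an analytic totally geodesic family of dimension at least two moves mass along the normal geodesics of an isoparametric hypersurface, and every closed isoparametric hypersurface occurs. On a closed locally symmetric space of negative curvature there is no such family.
\end{thm}

We do not treat variable curvature or higher rank, and we do not classify the Euclidean case.

\para{Notations.} Repeated indices are summed. For a measure $\mu=\rho\,\mathrm{vol}$ we write $\dv_\mu V=\rho^{-1}\dv(\rho V)$ and $\Delta_\mu=\dv_\mu\nabla$. The one-form dual to $V$ is $V^\flat$, and $V$ is called closed when $V^\flat$ is. The symbols $\nabla$ and $\d$ act on the variable $x\in M$. On a complete manifold, $\zeta_R$ denotes a smooth compactly supported function with $0\le\zeta_R\le1$, $|\nabla\zeta_R|\le2$, and $\zeta_R=1$ on the ball $B_R$ about a fixed point.

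\section{Euclidean case}\label{s:eucl}

Identify $\R^2$ with $\C$ and let $m$ be the standard Gaussian measure. On $\C^2$ put $\langle y,z\rangle=\bar y_1z_1+\bar y_2z_2$. The centered Gaussians are the images of $m$ under the maps $x\mapsto z_1x+\bar z_2\bar x$. We twist these maps by rotating $z$ through an angle that depends on $|x|$. For $\varepsilon\in\R$ let $\alpha=\varepsilon/(1+|x|^2)$ and
\[
X_z(x)=w_1x+\bar w_2\bar x,\qquad w_1=z_1\cos\alpha+z_2\sin\alpha,\quad w_2=z_2\cos\alpha-z_1\sin\alpha .
\]
For $\varepsilon$ small and $z$ close to $(1,0)$, the differential of $X_z$ is uniformly close to the identity. Then $X_z$ is an analytic diffeomorphism and $\mu_z=(X_z)_*m$ has a positive analytic density. Since $X_{e^{i\tau}z}(x)=X_z(e^{i\tau}x)$, the measure $\mu_z$ depends only on the class of $z$ in $\C^2/U(1)$. Maps with separated variables of this kind also appear in explicit solutions of the Euler equations \cite{ST}.

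\begin{thm}\label{t:plane}
Let $\varepsilon\ne0$ be small. For $y,z$ close to $(1,0)$, the displacement interpolation between $\mu_z$ and $\mu_y$ stays in the family, and
\[
W_2^2(\mu_z,\mu_y)=2\left(|z|^2+|y|^2-2|\langle y,z\rangle|\right).
\]
For $z=(1,0)$ and $y=(1,s)$ with $s\ne0$ real and small, the optimal map is not affine.
\end{thm}

\begin{proof}
Write $x=\varrho e^{i\tau}$, and let $v$ be obtained from $y$ as $w$ is from $z$. Then
\[
X_z=\varrho(w_1e^{i\tau}+\bar w_2e^{-i\tau}),\qquad \bar X_y=\varrho(\bar v_1e^{-i\tau}+v_2e^{i\tau}),
\]
with $\partial_\varrho w=(w_2,-w_1)\,\partial_\varrho\alpha$, and likewise for $v$. In the real part of $\bar X_y\,\d X_z-X_z\,\d\bar X_y$ the terms in $e^{\pm2i\tau}$ cancel, which leaves
\[
\Rea(\bar X_y\,\d X_z)=\tfrac12\,\d\Rea(\bar X_yX_z)-\Ima\langle y,z\rangle\,\varrho^2\,\d\tau+\Rea(\bar y_1z_2-\bar y_2z_1)\,\varrho^2\,\partial_\varrho\alpha\,\d\varrho .
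\]
Multiply $y$ by a phase so that $\langle y,z\rangle>0$. The form above is then closed, so $X_y\circ X_z^{-1}$ is a gradient. Its differential is close to the identity, so it is the gradient of a convex function, and it is optimal. As $X_z$ is $\R$-linear in $z$, the interpolation is $\mu_{(1-t)z+ty}$. Moreover $W_2^2=\int|X_{y-z}|^2\,\d m=2|y-z|^2$.

For the last claim, the optimal map multiplies the real point $X_z(x)$, $x\in\R$, by $1+s\tan(\alpha+\pi/4)$. It fixes the origin and this factor is not constant.
\end{proof}

Up to scale, the family is isometric to an open subset of $\C^2/U(1)$, the cone over a two-sphere of radius $1/2$. In particular it is not flat.

\section{Geometric setting}\label{Section 3}

\subsection{The base manifold}

From now on $M$ is a complete connected manifold of dimension $n\ge2$, locally isometric to a non-flat symmetric space of rank one. Its universal cover is a sphere, a projective space, or a real, complex, quaternionic or octonionic hyperbolic space. For a unit vector $\nu$, let $P(\nu)$ and $Q(\nu)$ be the orthogonal projections onto $\R\nu$ and $\nu^\perp$. After scaling the metric, there is $\kappa\in\{1,-1\}$ such that
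\begin{equation}\label{e:R}
R(\cdot,\nu)\nu=\kappa\big(Q_1(\nu)+4Q_2(\nu)\big),\qquad Q_1+Q_2=Q .
\end{equation}
Here $Q_1,Q_2$ are orthogonal projections, smooth in $\nu$ and parallel along geodesics, with $Q_2=0$ in constant curvature. We put $\lambda=1$ if $\kappa=-1$ and $\lambda=i$ if $\kappa=1$.

\subsection{Totally geodesic families}

\begin{defi}
A \emph{family of dimension $d$} consists of probability measures $\mu_\theta=\rho(\theta,\cdot)\,\mathrm{vol}$, indexed by an open set $\Theta\subset\R^d$, and of functions $\phi_1,\dots,\phi_d$ on $\Theta\times M$. We require that $\rho>0$ and the $\phi_a$ be smooth, that the \emph{scores} $\sigma_a=\partial_a\log\rho$ be linearly independent functions on $M$ for each $\theta$, and that
\begin{equation}\label{e:cont}
\partial_a\rho+\dv(\rho\,\xi_a)=0,\qquad \xi_a=\nabla\phi_a .
\end{equation}
If $M$ is not compact, we also require $\xi_a$, $\partial_b\xi_a$ and $\nabla_{\xi_b}\xi_a$ to lie in $L^2(\mu_\theta)$.
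\end{defi}

When $M$ is closed, \eqref{e:cont} has a unique smooth solution $\xi_a$, so the family is just the data of $\rho$. For $u\in\R^d$ we write $\phi_u=u^a\phi_a$, and similarly $\xi_u$ and $\sigma_u$. The fields $\xi_u$ are the tangent vectors of the family, and Otto's metric is $G_{ab}=\int\langle\xi_a,\xi_b\rangle\,\d\mu_\theta$.

\begin{defi}
The family is \emph{totally geodesic} if there are smooth functions $\Gamma^c_{ab}=\Gamma^c_{ba}$ on $\Theta$ such that
\begin{equation}\label{e:TG}
\nabla\big(\partial_a\phi_b+\partial_b\phi_a+\langle\xi_a,\xi_b\rangle\big)=2\,\Gamma^c_{ab}\,\xi_c .
\end{equation}
\end{defi}

This says that the second fundamental form of the family vanishes for the Levi-Civita connection of \cite{Lot}. The $\Gamma^c_{ab}$ transform as Christoffel symbols. If $\theta(t)$ is a geodesic of $\Gamma$, then $\phi_t=\phi_{\dot\theta(t)}(\theta(t),\cdot)$ and $\rho_t=\rho(\theta(t),\cdot)$ satisfy
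\begin{equation}\label{e:geo}
\partial_t\rho_t+\dv(\rho_t\nabla\phi_t)=0,\qquad \nabla\big(\partial_t\phi_t+\tfrac12|\nabla\phi_t|^2\big)=0 .
\end{equation}
The trajectories of $\nabla\phi_t$ are thus geodesics of $M$, and they do not explode. Its flow is $T_t=\exp(t\nabla\phi_0)$, a diffeomorphism of $M$ that sends $\mu_{\theta(0)}$ to $\mu_{\theta(t)}$.

\begin{prop}\label{p:metric}
Let $M$ be closed, and assume that $\theta\mapsto\mu_\theta$ is a homeomorphism onto its image. The family is totally geodesic if and only if every parameter has a neighbourhood between whose measures the displacement interpolation stays in the family. In that case $W_2$ agrees locally with the Riemannian distance $d_G$.
\end{prop}

\begin{proof}
Transporting mass by the flow of $\xi_{\dot\theta}$ along a path gives $W_2\le d_G$. For $u=\theta'-\theta$ small and $f=\phi_u(\theta,\cdot)$, a Taylor expansion along the optimal geodesics gives
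\[
|u|_G^2+O(|u|^3)=\int f\,\d(\mu_{\theta'}-\mu_\theta)\le|u|_G\,W_2(\mu_\theta,\mu_{\theta'})+O(|u|^3).
\]
So $W_2/d_G\to1$ at small scales, locally uniformly, and curves have the same length for both distances.

Suppose that the interpolations stay in the family. Then $W_2=d_G$ locally. For a short geodesic of $G$, parametrized by $[0,1]$, the flow $X_t$ of $\xi_{\dot\theta}$ satisfies
\[
W_2^2\le\int d_M(x,X_1(x))^2\,\d\mu_{\theta(0)}\le\int\!\!\int_0^1|\dot X_t|^2\,\d t\,\d\mu_{\theta(0)}=d_G^2 .
\]
Equality forces the trajectories to be geodesics, which is \eqref{e:geo}. At $t=0$ this gives \eqref{e:TG} by polarization, with the Christoffel symbols of $G$.

Conversely, assume \eqref{e:TG}. Nearby parameters are joined by a short geodesic of $\Gamma$, along which the measure is $\exp(t\nabla\phi_0)_*\mu_{\theta(0)}$ with $\phi_0$ small in $C^2$. For such a function $\exp(\nabla\phi_0)$ is the optimal map (\cite[Theorem 13.5]{Vil}, \cite{Gla}), so this curve is the displacement interpolation.
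\end{proof}

\subsection{The horizontal lift}

Put $D_a=\partial_a+\nabla_{\xi_a}$, acting on functions and vector fields that depend on $\theta$, and $D_u=u^aD_a$. This is the derivative that follows the particles. Equation \eqref{e:TG} reads
\begin{equation}\label{e:TG2}
D_a\xi_b=\Gamma^c_{ab}\xi_c+\tfrac12\Omega_{ab},\qquad \Omega_{ab}=\partial_a\xi_b-\partial_b\xi_a+[\xi_a,\xi_b].
\end{equation}
Up to a factor, $\Omega$ is the normal tensor of \cite{Gig}, and we use the same name. For every vector field $V$,
\begin{equation}\label{e:comm}
[D_a,D_b]V=\nabla_{\Omega_{ab}}V+R(\xi_a,\xi_b)V,\qquad\text{and moreover}\qquad \dv_{\mu_\theta}\Omega_{ab}=0 .
\end{equation}
The second identity holds because, by \eqref{e:cont}, the operators $\partial_a+\mathcal L_{\xi_a}$ annihilate $\mu_\theta$, and their commutator is the Lie derivative $\mathcal L_{\Omega_{ab}}$.

\section{Collinearity of the tangent vectors}\label{s:col}

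\begin{thm}\label{t:col}
For a totally geodesic family on $M$, one has $\xi_a\wedge\xi_b=0$ on $\Theta\times M$ for all $a,b$.
\end{thm}

We prove this at one parameter, say $\theta=0$. In this section $\mu=\mu_0$, and $\phi_a,\xi_a,\sigma_a$ are evaluated at $\theta=0$ unless stated otherwise.

\subsection{Jacobi fields in Lagrangian variables}

Fix $u\in\R^d$ and put $r=|\xi_u|$, $S=\nabla\xi_u$ and $T_t=\exp(t\xi_u)$. Trivialize $TM$ by parallel transport along each geodesic $t\mapsto T_t(x)$. Let $A_t,B_t$ be the matrix solutions of the Jacobi equation along it with
\[
(A_0,\dot A_0)=(I,S),\qquad (B_0,\dot B_0)=(0,I).
\]
Then $A_t$ is the differential of $T_t$. The Wronskian identities $A^T\dot A=\dot A^TA$ and $A^T\dot B-\dot A^TB=I$ give
\begin{equation}\label{e:Lambda}
\Lambda_t:=A_t^{-1}B_t=\int_0^t(A_s^TA_s)^{-1}\,\d s .
\end{equation}

\begin{lem}\label{l:jac}
There are smooth functions $\psi_1,\dots,\psi_d$ on $M$ and a smooth curve of $d\times d$ matrices $Z(t)$, with $Z(0)=0$, such that for small $t$ and all $b\in\R^d$,
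\begin{equation}\label{e:jac}
\sigma_{Z(t)b}+\dv_\mu\big(\Lambda_t\nabla(\phi_b-\psi_{Z(t)b})\big)=0\quad\text{on }M .
\end{equation}
Here $\psi_p=p^a\psi_a$.
\end{lem}

\begin{proof}
For $p,b\in\R^d$, let $\theta^\varepsilon(t)$ be the geodesic of $\Gamma$ with initial position $\varepsilon p$ and initial velocity $u+\varepsilon b$. Write $\delta$ for the derivative in $\varepsilon$ at $0$. Then $\delta\theta(t)=Y_1(t)p+Y_2(t)b$, with $Y_1(0)=I$ and $Y_2(0)=0$.

Let $\eta_t=\delta\log\rho_t$. Differentiating \eqref{e:geo} gives
\[
\partial_t\eta_t+\langle\nabla\phi_t,\nabla\eta_t\rangle=-\Delta_{\mu_{\theta(t)}}\delta\phi_t,\qquad
\nabla\big(\partial_t\delta\phi_t+\langle\nabla\phi_t,\nabla\delta\phi_t\rangle\big)=0 .
\]
By the second equation, $\delta\phi_t\circ T_t$ equals $\delta\phi_0$ up to a function of $t$. Also $\delta\phi_0=\phi_b+\psi_p$, where $\psi_a=u^c\partial_a\phi_c$. The map $T_t$ pulls $\mu_{\theta(t)}$ back to $\mu$ and the metric back to $A_t^TA_t$, so
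\[
(\Delta_{\mu_{\theta(t)}}\delta\phi_t)\circ T_t=\dv_\mu\big((A_t^TA_t)^{-1}\nabla(\phi_b+\psi_p)\big).
\]
Integrating the first equation along $T_t$ and using \eqref{e:Lambda}, we get
\[
\eta_t\circ T_t=\sigma_p-\dv_\mu\big(\Lambda_t\nabla(\phi_b+\psi_p)\big).
\]
Put $Z=Y_1^{-1}Y_2$ and, for a given small $t$, choose $p=-Z(t)b$. Then $\delta\theta(t)=0$, hence $\eta_t=0$, which is \eqref{e:jac}.
\end{proof}

\subsection{Shifting the arclength}

On $\{r>0\}$ put $\nu=\xi_u/r$, and evaluate $P,Q,Q_j$ at $\nu$. For real $t$ and $c$ let $\ell=rt+c$ and
\begin{equation}\label{e:AB}
B(t,c)=tP+\sum_{j=1}^2\frac{\sinh(j\lambda\ell)}{j\lambda r}\,Q_j,\qquad
A(t,c)=P+\sum_{j=1}^2\cosh(j\lambda\ell)\,Q_j+B(t,c)S .
\end{equation}
Set $\Lambda(t,c)=A(t,c)^{-1}B(t,c)$. By \eqref{e:R}, the value $c=0$ gives back $A_t$, $B_t$ and $\Lambda_t$. At $t=0$,
\begin{equation}\label{e:dc}
\Lambda(0,c)=\frac cr\,Q+O(c^2).
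\end{equation}
We show that \eqref{e:jac} survives the shift by $c$.

\begin{lem}\label{l:shift}
At every point where $\d(r^2)\ne0$, one has $\dv_\mu(r^{-1}Q\xi_b)=0$ for all $b\in\R^d$.
\end{lem}

\begin{proof}
For $x$ with $r(x)>0$, say that a function of $(t,c)$ is \emph{elementary at $x$} if it is a finite sum
\[
\sum_{k\in\mathbb Z}p_k(t)\,e^{k\lambda(r(x)t+c)}
\]
with complex polynomials $p_k$. In a local frame, the entries of $A$ and $B$ are elementary at $x$. So are their spatial derivatives, since $\d e^{\lambda\ell}=\lambda t\,e^{\lambda\ell}\,\d r$. By Cramer's rule, for any smooth vector field $V$, the functions
\begin{equation}\label{e:elem}
\det A(t,c)(x)\qquad\text{and}\qquad \big(\det A(t,c)\big)^2\dv_\mu\big(\Lambda(t,c)V\big)(x)
\end{equation}
are elementary at $x$. At interior points of $\{r=0\}$ we simply have $A_t=I$ and $\Lambda_t=tI$.

\emph{Step 1: finitely many particles determine $Z$.} The union of $\{r>0\}$ and of the interior of $\{r=0\}$ is dense, and the scores are continuous and linearly independent. So this union contains points $x_1,\dots,x_d$ such that the matrix $(\sigma_a(x_i))$ is invertible. Let
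\[
L=\mathbb Zr(x_1)+\dots+\mathbb Zr(x_d),
\]
and let $\mathscr E$ be the ring of finite sums $\sum_{l\in L}p_l(t)e^{\lambda lt}$ with polynomial coefficients. Evaluate \eqref{e:jac} at $x_i$ and multiply it by $\det A_t(x_i)^2$. By \eqref{e:elem}, this gives a linear system for $Z(t)$ with coefficients in $\mathscr E$, whose matrix at $t=0$ is $(\sigma_a(x_i))$. Hence there is $z\in\mathscr E$ with $z(0)\ne0$ such that, for small $t$, the entries of $z(t)Z(t)$ belong to $\mathscr E$.

\emph{Step 2: a particle with independent speed.} Let $x$ be such that $r(x)\notin\mathbb QL$; in particular $r(x)>0$. For $(t,c)$ near $(0,0)$ put
\[
H(t,c)=\sigma_{Z(t)b}(x)+\dv_\mu\big(\Lambda(t,c)\nabla(\phi_b-\psi_{Z(t)b})\big)(x).
\]
By \eqref{e:elem} and Step 1,
\[
z(t)\big(\det A(t,c)(x)\big)^2H(t,c)=\sum_kf_k(t)\,e^{k\lambda(r(x)t+c)},
\]
a finite sum with $f_k\in\mathscr E$. By Lemma \ref{l:jac} it vanishes for $c=0$ and $t$ in an interval. The cosets $kr(x)+L$, $k\in\mathbb Z$, are pairwise disjoint, and the functions $t^je^{\lambda lt}$, $j\in\mathbb N$, $l\in\R$, are linearly independent. Therefore every $f_k$ is zero, and $H$ vanishes near $(0,0)$.

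Since $Z(0)=0$, the identity $H(0,c)=0$ says that $\dv_\mu(\Lambda(0,c)\xi_b)(x)=0$. Differentiating at $c=0$ and using \eqref{e:dc} gives $\dv_\mu(r^{-1}Q\xi_b)(x)=0$.

Finally, $\mathbb QL$ is countable and $r$ is an open map on $\{\d(r^2)\ne0\}$. The points treated in Step 2 are thus dense in this set, and we conclude by continuity.
\end{proof}

The regions of constant speed need a separate argument.

\begin{lem}\label{l:gram}
No open subset of $M$ carries two functions with orthonormal gradients.
\end{lem}

\begin{proof}
Let $f_1,f_2$ be such functions, and form $T_t$, $A_t$, $\Lambda_t$ locally from $\nu=\nabla f_1$. Since $|\nu|=1$, we have $S\nu=0$ and $T_t$ is the flow of $\nu$. Hence $f_2\circ T_t=f_2$, so $|(A_t^T)^{-1}\nabla f_2|=1$. By \eqref{e:Lambda}, $\langle\Lambda_t\nabla f_2,\nabla f_2\rangle=t$ for small $t$. But $A_t$ and $B_t$ preserve $\nu^\perp$, and by \eqref{e:AB} the restriction of $\Lambda_t$ to $\nu^\perp$ is a rational function of $e^{\lambda t}$. This is impossible, as $t$ is not such a function.
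\end{proof}

\begin{prop}\label{p:static}
For all $u,b\in\R^d$, the vector field
\[
W_{u,b}=\frac1{|\xi_u|}\,Q\Big(\frac{\xi_u}{|\xi_u|}\Big)\xi_b
\]
satisfies $\dv_\mu W_{u,b}=0$ on $\{\xi_u\ne0\}$.
\end{prop}

\begin{proof}
The function $\dv_\mu W_{u,b}(x)$ is continuous in $(u,x)$ on $\{\xi_u(x)\ne0\}$. Let $U\subset M$ be the open set where the differential of the Gram matrix $(\langle\xi_a,\xi_c\rangle)_{a,c}$ is not zero. For $x\in U$, the quadratic map $u\mapsto\d|\xi_u|^2(x)$ is non-zero on a dense set. So Lemma \ref{l:shift} and continuity give the claim at all points of $\overline U$.

On $M\setminus\overline U$ the Gram matrix is locally constant, and it has rank at most one by Lemma \ref{l:gram}. There $W_{u,b}$ vanishes identically.
\end{proof}

\subsection{Proof of Theorem \ref{t:col}}

Fix $u,b\in\R^d$. At a point where $\xi_u\wedge\xi_b\ne0$,
\[
\int_\R|W_{u+sb,b}|\,\d s=\int_\R\frac{|\xi_u\wedge\xi_b|}{|\xi_u+s\xi_b|^2}\,\d s=\pi .
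\]
At the other points the integrand is zero, if we extend $W_{u+sb,b}$ by zero where it is undefined. So $W_{u+sb,b}\in L^1(\mu)$ for almost every $s$. Replacing $u$ by $u+sb$ does not change $\xi_u\wedge\xi_b$, and we may assume that $W=W_{u,b}$ lies in $L^1(\mu)$.

Fix $R$, and let $\mathcal C$ be the set of values taken by $\phi_u$ at its critical points in the support of $\zeta_R$. It is compact, and it is negligible by Sard's theorem. Choose smooth functions $\beta_j:\R\to[0,1]$ that vanish near $\mathcal C$ and converge pointwise to the indicator function of $\R\setminus\mathcal C$. The function
\[
\zeta_R\,\beta_j(\phi_u)\arctan\phi_b
\]
has compact support in $\{\xi_u\ne0\}$, so we may test Proposition \ref{p:static} against it. Since $\langle W,\nabla\phi_u\rangle=0$, the derivative of $\beta_j$ does not appear, and we obtain
\[
\int\zeta_R\,\beta_j(\phi_u)\,\frac{\langle W,\xi_b\rangle}{1+\phi_b^2}\,\d\mu\le\pi\int_{M\setminus B_R}|W|\,\d\mu .
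\]
Now $\langle W,\xi_b\rangle=|\xi_u\wedge\xi_b|^2/|\xi_u|^3\ge0$, and the set $\{\xi_u\ne0,\ \phi_u\in\mathcal C\}$ is negligible. Letting $j\to\infty$ and then $R\to\infty$ gives $\xi_u\wedge\xi_b=0$ almost everywhere, hence everywhere. \qed

\section{Classification of totally geodesic families}\label{s:class}

\subsection{Vanishing of the normal tensor}

Consider a totally geodesic family, and let $\mathcal U\subset\Theta\times M$ be the open set where some $\xi_a$ is not zero. By Theorem \ref{t:col}, locally on $\mathcal U$ we can write $\xi_u=f_u\nu$ with a smooth unit field $\nu$. By \eqref{e:TG2}, $D_u\xi_u$ is collinear with $\nu$. As $D_u\nu\perp\nu$, this gives $f_uD_u\nu=0$. The $u$ with $f_u\ne0$ are dense in $\R^d$, so
\begin{equation}\label{e:nu}
D_u\nu=\partial_u\nu+f_u\nabla_\nu\nu=0\qquad\text{for all }u\in\R^d .
\end{equation}

\begin{prop}\label{p:omega}
If $M$ is closed or simply connected, then $\Omega_{ab}=0$.
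\end{prop}

\begin{proof}
Fix $a,b$ and write $\Omega=\Omega_{ab}$. We first prove that
\begin{equation}\label{e:closed}
\d\Omega^\flat=0,\qquad \d|\Omega|^2\wedge\Omega^\flat=0 .
\end{equation}
On $\mathcal U$, \eqref{e:nu} gives $\Omega=D_a\xi_b-D_b\xi_a=\omega\nu$ for a function $\omega$. Then \eqref{e:comm}, applied to $V=\nu$, gives $\omega\nabla_\nu\nu=0$. On the open set $\{\omega\ne0\}$ we thus have $\nabla_\nu\nu=0$, and $\nu$ is locally independent of $\theta$ by \eqref{e:nu}. Since $\nu$ is collinear with a non-zero gradient, $\nu^\flat\wedge\d\nu^\flat=0$. Together with $\nabla_\nu\nu=0$, this implies $\d\nu^\flat=0$. So locally $\nu=\nabla\ell$ for a function $\ell$ on $M$. The $\phi_c$ are functions of $(\theta,\ell)$, hence so is $\omega$, and \eqref{e:closed} holds on $\mathcal U\cap\{\Omega\ne0\}$.

The field $\Omega$ vanishes in the interior of the complement of $\mathcal U$. So $\mathcal U\cap\{\Omega\ne0\}$ is dense in $\{\Omega\ne0\}$, and \eqref{e:closed} holds everywhere.

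Now fix $\theta$ and write $\mu=\mu_\theta$. Recall that $\dv_\mu\Omega=0$ and $\Omega\in L^1(\mu)$. If $M$ is simply connected, or if $\kappa=1$ so that $\pi_1(M)$ is finite, then $\Omega=\nabla h$. Testing against $\zeta_R\arctan h$ gives
\[
\int\zeta_R\,\frac{|\Omega|^2}{1+h^2}\,\d\mu\le\pi\int_{M\setminus B_R}|\Omega|\,\d\mu,
\]
and so $\Omega=0$.

There remains the case where $M$ is closed and $\kappa=-1$. Suppose that $O=\{\Omega\ne0\}\subset M$ is not empty. By \eqref{e:closed}, the unit field $e=\Omega/|\Omega|$ is closed on $O$, so its integral curves are geodesics. Along one of them, let $A$ be the Jacobi tensor on $e^\perp$ with initial data $(I,\nabla e)$. As long as the curve stays in $O$, the tensor $A$ is the differential of the flow of $e$, and $\dv_\mu\Omega=0$ says that $\rho\,|\Omega|\det A$ is constant. Hence $|\Omega|$ cannot tend to zero in finite time. The whole geodesic stays in $O$, and $\det A$ never vanishes on it.

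By Lemma \ref{l:green}, $\nabla e$ is therefore bounded on $O$. By \eqref{e:closed},
\[
\nabla\log|\Omega|=-\big(\dv e+\langle e,\nabla\log\rho\rangle\big)\,e,
\]
and this is bounded on $O$ as well. So $O$ is closed, and $O=M$. This contradicts Proposition \ref{p:unit}.
\end{proof}

\subsection{Aligned spaces of potentials}

\begin{defi}
A finite-dimensional space $F\subset C^\infty(M)/\R$ is \emph{aligned} if, for all $\phi,\psi\in F$, one has $\nabla\phi\wedge\nabla\psi=0$ and $[\nabla\phi,\nabla\psi]$ is a gradient.
\end{defi}

Since $2\nabla_{\nabla\psi}\nabla\phi=\nabla\langle\nabla\phi,\nabla\psi\rangle+[\nabla\psi,\nabla\phi]$, the second condition says that $\nabla_{\nabla\psi}\nabla\phi$ is a gradient.

\begin{thm}\label{t:class}
\begin{enumerate}
\item Let $M$ be closed or simply connected. Let $\mu$ be a point of a totally geodesic family, and let $F$ be the span of the potentials $\phi_a$ at $\mu$. Then $F$ is aligned, and near $\mu$ the family is a reparametrization of
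\begin{equation}\label{e:model}
\mu^\phi=\exp(\nabla\phi)_*\mu,\qquad \phi\in F\text{ small}.
\end{equation}
In these coordinates Otto's metric is constant.
\item Let $M$ be closed. For every $\mu\in\Pinf(M)$ and every aligned space $F$, the family \eqref{e:model} is totally geodesic. For small $\phi,\psi\in F$,
\[
W_2(\mu^\phi,\mu^\psi)=\|\nabla\phi-\nabla\psi\|_{L^2(\mu)} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{p:omega}, $[\xi_a,\xi_b]=\partial_b\xi_a-\partial_a\xi_b$ is a gradient. With Theorem \ref{t:col}, this shows that $F$ is aligned. Moreover $D_a\xi_b=\Gamma^c_{ab}\xi_c$, and \eqref{e:comm} gives $[D_a,D_b]\xi_c=0$. The $\xi_c$ are linearly independent over $\R$, so the curvature of $\Gamma$ vanishes.

Take affine coordinates for $\Gamma$ centered at $\mu$. In them $D_a\xi_b=0$, and the rays $t\mapsto t\theta$ are geodesics. Hence $\mu_\theta=\exp(\theta^a\xi_a(0,\cdot))_*\mu$, which is \eqref{e:model}. The functions $\langle\xi_a,\xi_b\rangle$ are constant along the particles, so $G_{ab}$ is constant.

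(2) Let $\phi_1,\dots,\phi_d$ be a basis of $F$. Put $\xi_a=\nabla\phi_a$ and $T_\theta=\exp(\theta^a\xi_a)$, which is a diffeomorphism for small $\theta$. The fields $V_a=(\partial_aT_\theta)\circ T_\theta^{-1}$ satisfy the continuity equation for $(T_\theta)_*\mu$.

For each $x$, the map $\theta\mapsto T_\theta(x)$ is an affine map into a single geodesic. So $\partial_aT_\theta(x)$ is the parallel transport of $\xi_a(x)$ along it, and
\[
\partial_aV_b+\nabla_{V_a}V_b=0 .
\]
The component of a Jacobi field along its geodesic is an affine function of time. Therefore, for $w\in T_xM$,
\[
\langle\d T_\theta(w),\partial_aT_\theta\rangle=\langle w+\theta^b\nabla_w\xi_b,\xi_a\rangle=\langle w,\xi_a+\theta^b\nabla_{\xi_a}\xi_b\rangle .
\]
As $F$ is aligned, $T_\theta^*V_a^\flat$ is exact, so $V_a$ is a gradient. The $V_a$ are linearly independent, and since $M$ is closed, so are the scores. We have obtained \eqref{e:TG} with $\Gamma=0$, and $G_{ab}=\int\langle\xi_a,\xi_b\rangle\,\d\mu$. Proposition \ref{p:metric} gives the distance.
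\end{proof}

Aligned spaces have only two local models.

\begin{lem}\label{l:local}
Let $F$ be aligned. Every point of some dense open subset of $M$ has a neighbourhood on which one of the following holds:
\begin{enumerate}
\item[(a)] the restrictions of the elements of $F$ span, modulo constants, a space of dimension at most one;
\item[(b)] all the elements of $F$ are functions of a single function $\ell$ with $|\nabla\ell|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
On an open set where all the gradients vanish, (a) holds. Near a point where $\nabla\phi\ne0$ for some $\phi\in F$, write $\d\psi=k_\psi\,\d\phi$ for $\psi\in F$. Then $\d k_\psi\wedge\d\phi=0$. The field $\nabla_{\nabla\psi}\nabla\phi=\frac12k_\psi\nabla|\nabla\phi|^2$ is a gradient, so $\d k_\psi\wedge\d|\nabla\phi|^2=0$. Where some $\d k_\psi$ is not zero, $|\nabla\phi|$ is thus locally a function of $\phi$, which gives (b). On an open set where all the $\d k_\psi$ vanish, (a) holds locally.
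\end{proof}

\subsection{Families invariant under isometries}

\begin{coro}\label{c:orbit}
Let $M$ be a compact symmetric space of rank one, and let $\mu\in\Pinf(M)$ be different from the normalized volume. No embedded totally geodesic family contains $g_*\mu$ for all isometries $g$ near the identity.
\end{coro}

\begin{proof}
Suppose that $g_*\mu=\mu_{\theta(g)}$. The map $g\mapsto\theta(g)$ is smooth, because the values of the density at $d$ suitable points are local coordinates on $\Theta$. Its differential sends a Killing field $X$ to a vector $u_X\in\R^d$. Some $u_X$ is not zero, since $\mu$ is not invariant. Choose an open set $U\subset M$ on which this $\xi_{u_X}$ does not vanish and on which one case of Lemma \ref{l:local} holds, at the parameter of $\mu$.

An isometry $g$ maps the tangent vectors of the orbit at $\mu$ to its tangent vectors at $g_*\mu$. So the direction field $\nu$ at the parameter $\theta(g)$ is $g_*\nu$, and \eqref{e:nu} becomes
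\[
[X,\nu]=f_{u_X}\nabla_\nu\nu\quad\text{on }U,\text{ for every Killing field }X .
\]
In case (b) the right-hand side is zero. In case (a) it is zero for $X$ in a subspace of codimension at most one. The Killing fields that commute with $\nu$ on $U$ therefore form a subalgebra of codimension at most one. A compact semisimple Lie algebra has no subalgebra of codimension one, so every Killing field commutes with $\nu$ on $U$. This is absurd, since the isotropy group of a point is transitive on its unit tangent vectors.
\end{proof}

\section{Analytic families}\label{s:an}

A family is \emph{analytic} if $\rho$ is real-analytic. Its potentials are then analytic in $x$, because $\Delta_{\mu_\theta}\phi_a=-\sigma_a$.

A hypersurface of $S^n$ is \emph{isoparametric} if its principal curvatures are constant. By M\"unzner's theorem (\cite{Mun}, \cite[Chapter 3]{CR}), a closed connected one is a level set of a polynomial $p:S^n\to[-1,1]$ with $|\nabla p|^2=g^2(1-p^2)$, where $g$ is the number of distinct principal curvatures. The level sets of this \emph{Cartan--M\"unzner polynomial} are the parallel hypersurfaces and the two focal submanifolds.

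\begin{thm}\label{t:an}
Let $M$ be closed, and consider an analytic totally geodesic family of dimension $d\ge2$, written in the form \eqref{e:model}.
\begin{enumerate}
\item The curvature of $M$ is positive.
\item If $M=S^n$, there is a Cartan--M\"unzner polynomial $p$ such that every element of $F$ is constant on the level sets of $p$.
\end{enumerate}
Conversely, for every Cartan--M\"unzner polynomial $p$, every finite-dimensional space of functions $h\circ p$ with $h$ smooth is aligned.
\end{thm}

\begin{proof}
For the converse, the formula for $|\nabla p|^2$ shows that $\nabla_{\nabla(h_1\circ p)}\nabla(h_2\circ p)$ is $\nabla p$ times a smooth function of $p$. So it is a gradient.

\emph{Step 1: a global hypersurface.} Since $d\ge2$ and the potentials are analytic, case (a) of Lemma \ref{l:local} never occurs. Fix a non-constant $\phi\in F$. Case (b) gives $\d\phi\wedge\d|\nabla\phi|^2=0$ on a dense set, hence on $M$. Let $N$ be a component of a non-empty regular level set of $\phi$. Near $N$ the unit field $e=\nabla\phi/|\nabla\phi|$ is closed, so it is the gradient of the signed distance to $N$, and each $\psi\in F$ is a function of this distance.

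Put $\Psi(y,\ell)=\exp_y(\ell e(y))$ for $y\in N$ and $\ell\in\R$. Then there are analytic functions $h_\psi$ on $\R$ such that
\begin{equation}\label{e:h}
\psi(\Psi(y,\ell))=h_\psi(\ell),\qquad \nabla\psi(\Psi(y,\ell))=h_\psi'(\ell)\,\partial_\ell\Psi(y,\ell).
\end{equation}
Indeed these identities hold for small $\ell$, and they extend to all $\ell$ by analyticity along each geodesic. Write $h=h_\phi$.

Suppose that $h'(\ell)\ne0$. Differentiating \eqref{e:h} in $y$ shows that an $N$-Jacobi field $J$ satisfies $h'(\ell)J'(\ell)=\nabla_{J(\ell)}\nabla\phi$. So a non-zero one cannot vanish at $\ell$. All the focal times of $N$ thus lie in the discrete set $\{h'=0\}$.

\emph{Step 2: the sphere.} On $S^n$ the focal times are, up to sign and modulo $\pi$, the arccotangents of the principal curvatures. These are continuous on the connected set $N$, so they are constant. Hence $N$ is isoparametric, and (2) follows from \eqref{e:h}.

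\emph{Step 3: periodicity.} Choose $\ell_1>\operatorname{diam}M$ with $h'(\ell_1)\ne0$, and $y_0\in N$. Taking a nearest point on $N$, write $\Psi(y_0,\ell_1)=\Psi(y_1,\ell_2)$ with $|\ell_2|\le\operatorname{diam}M$. By \eqref{e:h}, the two velocities at this point are equal up to a sign $\epsilon$. Hence, at the time $L=\ell_1-\epsilon\ell_2>0$, the normal geodesic from $y_0$ passes through $y_1$ with velocity $\epsilon e(y_1)$. It follows that $h(L)=h(0)$ and $h'(L)=\epsilon h'(0)$. By \eqref{e:h} and the connectedness of $N$, the map $k=\Psi(\cdot,L)$ sends $N$ into $N$, and
\[
\Psi(y,L+\ell)=\Psi(k(y),\epsilon\ell)\qquad\text{for all }y,\ell .
\]
Starting from $\ell_1<-\operatorname{diam}M$ gives in the same way $L'<0$, a map $k'$ and a sign $\epsilon'$. If $\epsilon=\epsilon'=-1$, then $\Psi(y,L-L'+\ell)=\Psi(k'(k(y)),\ell)$. In all cases we find $\tau\ne0$ and $j:N\to N$ with
\begin{equation}\label{e:per}
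\Psi(y,\ell+\tau)=\Psi(j(y),\ell)\qquad\text{for all }y,\ell .
\end{equation}
The map $j$ is injective by uniqueness of geodesics, and it is an immersion because $h'(\tau)=h'(0)\ne0$. So it is a diffeomorphism of $N$.

\emph{Step 4: negative curvature.} Suppose that $\kappa=-1$. With the notation of Appendix \ref{a:unit}, the number of focal times in $(0,\ell)$ along the geodesic from $y$, counted with multiplicity, is the number of negative eigenvalues of $\mathsf a\coth(\ell\mathsf a)+\nabla e(y)$. When $h'(\ell)\ne0$ this operator is invertible for all $y$, so the number does not depend on $y$. The same holds for negative times. The set of focal times is therefore finite and independent of $y$. By \eqref{e:per} it is $\tau$-periodic, so it is empty.

Thus $\Psi$ is a local diffeomorphism. It descends to the closed manifold obtained from $N\times\R$ by identifying $(y,\ell+\tau)$ with $(j(y),\ell)$. For the pulled-back metric, this manifold is locally isometric to $M$, and $\d\ell$ is a closed one-form of length one on it. This contradicts Proposition \ref{p:unit} and proves (1).
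\end{proof}

\begin{rem}
On $S^2$ the isoparametric curves are circles. An analytic totally geodesic family of dimension at least two is therefore obtained from one density, which need not be symmetric, by sliding its mass along the meridians of a fixed axis. Analyticity is needed in Theorem \ref{t:an}: on every closed $M$, functions with disjoint supports span aligned spaces of any dimension.
\end{rem}

\appendix

\section{Closed one-forms of constant length}\label{a:unit}

Here $\kappa=-1$. For a unit vector $e$, put $\mathsf a=Q_1(e)+2Q_2(e)$ on $e^\perp$, so that $R(\cdot,e)e=-\mathsf a^2$. Along the geodesic with initial velocity $e$, the Jacobi tensor with initial data $(I,S)$ is
\[
A(\ell)=\cosh(\ell\mathsf a)+\mathsf a^{-1}\sinh(\ell\mathsf a)\,S .
\]
For $\ell\ne0$ its kernel is that of $\mathsf a\coth(\ell\mathsf a)+S$. When $S$ is symmetric, this operator is symmetric and strictly decreasing in $\ell$ on each half-line.

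\begin{lem}\label{l:green}
If $S$ is symmetric and $A(\ell)$ is invertible for all $\ell\in\R$, then $-\mathsf a\le S\le\mathsf a$.
\end{lem}

\begin{proof}
The operator $\mathsf a\coth(\ell\mathsf a)+S$ is positive for small $\ell>0$, hence for all $\ell>0$. Letting $\ell\to+\infty$ gives $\mathsf a+S\ge0$. Negative times give the other bound.
\end{proof}

The next statement is a special case of the known non-existence of Riemannian foliations in negative curvature (see \cite[Section 4.5]{GW} and \cite{Zeg}). We include a proof.

\begin{prop}\label{p:unit}
If $M$ is closed and $\kappa=-1$, then $M$ has no smooth closed unit vector field.
\end{prop}

\begin{proof}
Let $e$ be such a field and $S=\nabla e$. The flow of $e$ is a flow of diffeomorphisms along geodesics, so Lemma \ref{l:green} applies. Hence
\[
\tr\mathsf a^2-\tr S^2=\tr\big((\mathsf a-S)(\mathsf a+S)\big)\ge0 .
\]
As $\mathrm{Ric}(e,e)=-\tr\mathsf a^2$, Bochner's formula reads
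\[
\int_M\big((\dv e)^2+\tr\mathsf a^2-\tr S^2\big)\,\d\mathrm{vol}=0 .
\]
So $\dv e=0$ and $(\mathsf a-S)(\mathsf a+S)=0$. Taking the symmetric part gives $S^2=\mathsf a^2$ on $e^\perp$.

In the real hyperbolic case, the hypersurfaces orthogonal to $e$ have constant principal curvatures $1$ and $-1$, and both occur because $\tr S=0$. This contradicts Cartan's formula \cite[Chapter 3]{CR}, by which the product of two such curvatures, when there are exactly two, equals $-\kappa=1$.

In the complex hyperbolic case, we may pass to a finite cover that is K\"ahler, with complex structure $J$. The form $e^\flat$ is harmonic, so $Je$ is closed and $SJ=-JS$. Then $S(Je)=0$, which contradicts $S^2=\mathsf a^2$.

In the remaining cases $\pi_1(M)$ has Kazhdan's property (T) by Kostant's theorem (see \cite{BHV}), so $H^1(M,\R)=0$. Then $e$ is a gradient and has a zero, which is absurd.
\end{proof}

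\end{document}
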